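# A short proof of strong additivity for compact orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of F. Xu's theorem that strong additivity passes from a conformal net to its fixed points under a compact group. The proof takes one group average, lets two of the operators involved shrink to a point, and applies the Reeh–Schlieder theorem. It uses no crossed products, operator valued weights or subfactor theory. The same computation gives the converse of the theorem and the irreducibility of the fixed point inclusion.

## §1. Introduction

Suppose that a compact group $G$ acts properly on a conformal net $\mathcal A$, with fixed point subnet $\mathcal B$ (cf. §2). Removing a point from an interval $I$ of the circle leaves two intervals $I_1,I_2$. One calls $\mathcal A$ *strongly additive* if $\mathcal A(I)=\mathcal A(I_1)\vee\mathcal A(I_2)$ for every such division, where $\vee$ denotes the generated von Neumann algebra.

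Xu proved in Th. 2.4 of [Xs] that $\mathcal B$ inherits this property from $\mathcal A$. The theorem implies that the Virasoro net with $c=1$ is strongly additive, and it is the starting point for the results of [Xs] on induction and classification. Our purpose is to give a short proof of this theorem in full generality. We do not revisit its applications.

The first result of this kind was obtained in [Xo] for finite groups and split nets, by means of the Galois correspondence. Longo extended it to finite index subnets in [Ls], using the finiteness of the set of intermediate subfactors. For infinite compact groups the only earlier proof known to us is that of [Xs]. Like [Xo], it reduces the theorem to the identity
$$
\mathcal B(I_1)\vee\mathcal A(I_2)=\mathcal A(I). \tag{1}
$$
To prove (1), it passes to commutants and identifies $\mathcal B(I_1)'$ with a crossed product by $G$ [ILP]. It then combines a dilation argument with the irreducibility of $\mathcal B(I_1)\subset\mathcal A(I_1)$ [C], and with Haagerup's description of the dual operator valued weight by positive definite functions [H].

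We keep Xu's reduction to (1) and his idea of using dilations, but we work directly inside the algebra on the left of (1). Let $E$ be the average over $G$, and let $\sigma_n$ be dilations which shrink $I$ to the removed point. For $a\in\mathcal A(I_1)$ and $c\in\mathcal A(I_2)$, the operators
$$
\sigma_n(c^*)\,E\big(\sigma_n(a^*)\,a\big)
$$
visibly belong to that algebra. They converge to a weighted average of the $G$-orbit of $a$, and as $c$ varies there are enough weights to recover $a$ itself.

Combining a gauge average with a cluster property is an old device in algebraic quantum field theory (cf. [DHR], [AHKT]). The convergence of shrinking operators to their vacuum expectation values is also classical (cf. [R]). The contribution here is the way these are combined in Prop. 2.3.

In §2.1 we list the general facts about conformal nets that we use. None of them involves $G$ or a subnet. The theorem is proved in §2.2, and §3 records two further consequences of Prop. 2.3.

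## §2. Strong additivity of fixed point subnets

### §2.1 Conformal nets

An *interval* is a nonempty, nondense open arc of $S^1$, and $I'$ is the interior of $S^1\setminus I$. Let $\mathbf G$ be the universal cover of the Möbius group $PSL(2,\mathbb R)$. The *dilations* of an interval $K$ form the one-parameter subgroup $\Lambda_K(s)$ of $\mathbf G$ which acts by $x\mapsto e^sx$ in a Möbius coordinate $S^1\cong\mathbb R\cup\{\infty\}$ with $K=(0,\infty)$. Inner products are linear in the first variable, and "weak" refers to the weak operator topology.

An *irreducible conformal net* assigns to each interval $J$ a von Neumann algebra $\mathcal A(J)$ on a fixed separable Hilbert space $\mathcal H$, subject to the following conditions.

- The assignment preserves inclusions, and the algebras of disjoint intervals commute.
- There is a strongly continuous unitary representation $U$ of $\mathbf G$, with positive generator of rotations, such that $U(h)\mathcal A(J)U(h)^*=\mathcal A(hJ)$.
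- The $U$-invariant vectors are the multiples of a unit vector $\Omega$, which is cyclic for $\bigvee_J\mathcal A(J)$.

We need these standard consequences of the axioms (Props. 1.1 and 1.2 of [GL]). Part (d) is used only in §3.

**Proposition 2.1.** *Every irreducible conformal net has the following properties.*

(a) *(Reeh–Schlieder) $\Omega$ is cyclic and separating for every $\mathcal A(J)$.*

(b) *(Bisognano–Wichmann) $U(\Lambda_K(2\pi t))=\Delta_K^{it}$, where $\Delta_K$ is the modular operator of $(\mathcal A(K),\Omega)$.*

(c) *If the intersection of intervals $J_n$ is a single point, then $\bigcap_n\mathcal A(J_n)=\mathbb C1$.*

(d) *Every $\mathcal A(J)$ is a factor.*

### §2.2 Orbifolds

A *proper action* of a compact group $G$ on $\mathcal A$ is a strongly continuous unitary representation $V$ of $G$ on $\mathcal H$ which fixes $\Omega$, and for which $\alpha_g:=\operatorname{Ad}V(g)$ preserves every $\mathcal A(J)$. We do not need $V$ to be faithful. From now on we fix an irreducible conformal net $\mathcal A$ with such an action.

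Let $\mathcal B(J)$ be the algebra of $\alpha$-invariant elements of $\mathcal A(J)$, and let $dg$ be the Haar probability measure. Define, by weak integrals,
$$
E(x):=\int_G\alpha_g(x)\,dg,\qquad P_0:=\int_GV(g)\,dg .
$$
Then $E$ maps $\mathcal A(J)$ onto $\mathcal B(J)$. The operator $P_0$ is the projection onto the space $\mathcal H_0$ of invariant vectors, and it commutes with $\mathcal B(J)$. The *orbifold* is the net $\mathcal A^G(J):=\mathcal B(J)P_0$ on $\mathcal H_0$. Since $V(g)^*P_0=P_0$, we have $E(x)P_0=P_0xP_0$, and therefore
$$
\mathcal A^G(J)=P_0\mathcal A(J)P_0. \tag{2}
$$

Fix an interval $I$ and a point $p\in I$, and write $I_1,I_2$ for the components of $I\setminus\{p\}$. Choose a Möbius coordinate in which $p=0$ and $\infty\in I'$. Thus $I$ is a bounded real interval, divided at $0$ into $I_1$ and $I_2$. With $K=(0,\infty)$ and $n\geq1$, put
$$
h_n:=\Lambda_K(-\log n),\qquad \sigma_n:=\operatorname{Ad}U(h_n),
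$$
so that $h_n$ acts by $x\mapsto x/n$.

**Lemma 2.2.** (1) *$\sigma_n$ maps each of $\mathcal A(I)$, $\mathcal A(I_1)$, $\mathcal A(I_2)$ into itself, and commutes with every $\alpha_g$.*

(2) *For every $y\in\mathcal A(I)$, $\sigma_n(y)\to\langle y\Omega,\Omega\rangle1$ weakly.*

*Proof:* Ad (1): The first claim holds because $h_n$ maps each of the three intervals into itself. The unitary $V(g)$ commutes with the map $x\Omega\mapsto x^*\Omega$, $x\in\mathcal A(K)$. Hence it commutes with $\Delta_K^{it}$, and by Prop. 2.1(b) with $U(h_n)$.

Ad (2): The intervals $h_nI$ decrease to $\{p\}$. So every weak cluster point of the bounded sequence $\sigma_n(y)$ lies in $\bigcap_n\mathcal A(h_nI)$, and is a scalar by Prop. 2.1(c). This scalar is $\langle y\Omega,\Omega\rangle$, because $U(h_n)$ fixes $\Omega$. The claim follows from the weak compactness of closed balls. ∎

The next proposition does not assume strong additivity. Only the case $J=I_1$ is needed for the theorem.

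**Proposition 2.3.** *If $J=I_1$ or $J=I$, then $\mathcal A(J)\subset\mathcal B(J)\vee\mathcal A(I_2)$.*

*Proof:* Put $N:=\mathcal B(J)\vee\mathcal A(I_2)$ and let $a\in\mathcal A(J)$. Let $\varphi$ be a weakly continuous linear functional on $B(\mathcal H)$ which vanishes on $N$. By the Hahn–Banach theorem it suffices to prove $\varphi(a)=0$. We show that the continuous function
$$
f(g):=\varphi(\alpha_g(a))
$$
vanishes on all of $G$.

Let $c\in\mathcal A(I_2)$. By Lemma 2.2(1) we have $\sigma_n(c^*)\in\mathcal A(I_2)$ and $\sigma_n(a^*)a\in\mathcal A(J)$, and
$$
\int_G\sigma_n\big(c^*\alpha_g(a^*)\big)\,\alpha_g(a)\,dg
\;=\;\sigma_n(c^*)\,E\big(\sigma_n(a^*)\,a\big)\;\in\;N. \tag{3}
$$
The integrand has norm at most $\|c\|\|a\|^2$. Since $c^*\alpha_g(a^*)\in\mathcal A(I)$, Lemma 2.2(2) shows that for each $g$ the integrand tends weakly to $\langle\alpha_g(a^*)\Omega,c\Omega\rangle\,\alpha_g(a)$. Apply $\varphi$ to (3) and let $n\to\infty$. Dominated convergence gives
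$$
0=\int_Gf(g)\,\langle\alpha_g(a^*)\Omega,c\Omega\rangle\,dg=\langle z\Omega,c\Omega\rangle,
\qquad\text{where}\quad z:=\int_Gf(g)\,\alpha_g(a^*)\,dg\in\mathcal A(J).
$$
The operator $z$ does not depend on $c$. As $\Omega$ is cyclic for $\mathcal A(I_2)$, we get $z\Omega=0$. As $\Omega$ is separating for $\mathcal A(J)$, we get $z=0$. Hence
$$
0=\varphi(z^*)=\int_G\overline{f(g)}\,\varphi(\alpha_g(a))\,dg=\int_G|f(g)|^2\,dg .
$$
Since $f$ is continuous and Haar measure has full support, $f=0$. ∎

**Theorem 2.4** (Xu). *For every proper action of a compact group $G$ on a strongly additive irreducible conformal net $\mathcal A$, identity (1) holds and the orbifold $\mathcal A^G$ is strongly additive.*

*Proof:* By Prop. 2.3, the subalgebra $\mathcal B(I_1)\vee\mathcal A(I_2)$ of $\mathcal A(I)$ contains $\mathcal A(I_1)\vee\mathcal A(I_2)=\mathcal A(I)$. This proves (1).

Since $\mathcal B(I_1)$ and $\mathcal A(I_2)$ commute, (1) says that the products $bc$, with $b\in\mathcal B(I_1)$ and $c\in\mathcal A(I_2)$, span a weakly dense subspace of $\mathcal A(I)$. By (2),
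$$
P_0\,bc\,P_0=(bP_0)(P_0cP_0)\in\mathcal A^G(I_1)\vee\mathcal A^G(I_2).
$$
Compression by $P_0$ is weakly continuous, so
$$
\mathcal A^G(I)=P_0\mathcal A(I)P_0\subset\mathcal A^G(I_1)\vee\mathcal A^G(I_2).
$$
The opposite inclusion holds because $I_1,I_2\subset I$. As $I$ and $p$ were arbitrary, $\mathcal A^G$ is strongly additive. ∎

## §3. Irreducibility and strongly additive pairs

Following [Xs], call $\mathcal B\subset\mathcal A$ a *strongly additive pair* if (1) holds for all $I,I_1,I_2$.

Two more known results follow at once from Prop. 2.3. The first is Prop. 2.1 of [C], which is an input to the proof in [Xs]. The second is the converse of Theorem 2.4, obtained in Lemma 3.6 of [Xs] from the Galois correspondence of [ILP].

**Corollary 3.1.** *For any proper action of a compact group $G$ on an irreducible conformal net $\mathcal A$:*

(1) *$\mathcal B(J)'\cap\mathcal A(J)=\mathbb C1$ for every interval $J$.*

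(2) *If $\mathcal A^G$ is strongly additive, then so are the pair $\mathcal B\subset\mathcal A$ and the net $\mathcal A$.*

*Proof:* Ad (1): Choose $I$ and $p$ so that $I_1=J$. An element of $\mathcal B(I_1)'\cap\mathcal A(I_1)$ commutes with $\mathcal B(I_1)$ and with $\mathcal A(I_2)$. By Prop. 2.3 it is central in $\mathcal A(I_1)$, so it is a scalar by Prop. 2.1(d).

Ad (2): The normal $*$-homomorphism $b\mapsto bP_0$ from $\mathcal B(I)$ onto $\mathcal A^G(I)$ is injective, because $\Omega\in\mathcal H_0$ is separating. It carries $\mathcal B(I_1)\vee\mathcal B(I_2)$ onto $\mathcal A^G(I_1)\vee\mathcal A^G(I_2)=\mathcal A^G(I)$. Hence $\mathcal B(I)=\mathcal B(I_1)\vee\mathcal B(I_2)$. Now Prop. 2.3 with $J=I$ gives
$$
\mathcal A(I)\subset\mathcal B(I)\vee\mathcal A(I_2)=\mathcal B(I_1)\vee\mathcal A(I_2)\subset\mathcal A(I_1)\vee\mathcal A(I_2)\subset\mathcal A(I),
$$
so all these algebras are equal. ∎
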